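\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CPb}{\overline{\mathbb{C}\mathrm{P}}{}^2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\za}{\triangleleft}

\title[ASD Connections on $\CP^2_q$: the ADHM Correspondence]{Anti-selfdual Connections on the Quantum Projective Plane: the ADHM Correspondence}
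\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the instantons of any rank, charge and instanton number on the quantum projective plane $\CPb_q$ with reversed orientation, for every $0<q<1$. Their gauge classes correspond bijectively to unitary equivalence classes of triples of complex matrices, subject to two norm inequalities and a rank condition. We also determine which modules carry an instanton. The one-instantons form a closed cone over the ordinary projective plane, with one point of its base removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the four-sphere, the anti-selfduality (ASD) equations reduce to linear algebra: suitable matrices produce an instanton, and every instanton comes from an essentially unique set of matrices \cite{ADHM78}. The same is true on $\CPb$, the projective plane with reversed orientation \cite{Buc86,Don85}. There the $\mathrm{SU}(2)$ one-instantons form an open cone over the projective plane.

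Gauge theory on the quantum projective plane was initiated by D'Andrea and Landi. They found monopoles on the line bundles $L_N$ \cite{DL10}. In \cite[Thm.~4.6]{DL15} they then constructed ASD connections $\widetilde\nabla_t$, $0\le t<1$, on the module $L_1\oplus L_{-1}$, which has rank $2$, charge $0$ and instanton number $1$. From these they obtained families with noncommuting parameters by coacting with $\mathrm{SU}_q(3)$. To our knowledge no other instantons on $\CPb_q$ have been constructed, apart from direct sums, and no completeness result is known on any module.

Here we find all the instantons on $\CPb_q$. We work over an algebra of smooth functions which contains the functions used in \cite{DL15}. We say that a module of rank $r$, charge $k_1-k_0$ and instanton number $k_1$ has \emph{type} $(r,k_1,k_0)$. For a triple $\mu=(\mu_1,\mu_2,\mu_3)$ of complex $k_1\times k_0$ matrices, let
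\begin{equation}\label{eq:M}
M=M(\mu):=\begin{pmatrix}
0&-\mu_3&\mu_2\\
\mu_3&0&-q^{-1}\mu_1\\
-q^{-1}\mu_2&q^{-1}\mu_1&0
\end{pmatrix}.
\end{equation}
Our main result, Theorem~\ref{thm}, is that the gauge classes of instantons of type $(r,k_1,k_0)$ are in bijection with the $\mathrm{U}(k_1)\times\mathrm{U}(k_0)$-orbits of triples such that
\begin{equation}\label{eq:data}
\|M\|\le1\;,\qquad \|\mu_3\|<1\;,\qquad \dim\ker(1-M^\dag M)\ge k_1+k_0-r\;.
\end{equation}
This holds for every type and every $0<q<1$, with no irreducibility or symmetry assumption. The bijection is one of sets; we do not discuss differentiable structures on the moduli spaces.

We draw three consequences. A module carries an instanton if and only if it is a sum of line bundles and of copies of one module of rank zero. There are irreducible instantons of rank two, and also of rank one, with charge zero and any positive instanton number. Finally, the one-instantons depend on five ordinary real parameters. They form a closed cone over $\CP^2$ with one point of the base removed, and the family $\widetilde\nabla_t$ is the ray $\mu=(-qt,0,0)$.

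The form of our data is modelled on Buchdahl's monads \cite{Buc86}. The idea of recovering the data from Dirac zero modes, and the Poisson equation whose source is their density, come from the reciprocity argument of Corrigan and Goddard \cite{CG84}. Noncommutative ADHM constructions are known on other spaces. For the Moyal plane see \cite{NS98}, where instantons of rank one appear, and \cite{MS09} for completeness. For cocycle deformations see \cite{BL09,BS10}. For a $q$-deformed Minkowski space see \cite{FJ03}, where completeness is stated as a conjecture. The classical completeness proofs use twistor lines or Green functions near the diagonal. We use instead an index computation, a positivity property of the Haar state, and the fact that a projective module over $\CP^2_q$ with zero class in K-theory is zero.

\medskip
\noindent{\bf Notations.}\\
We fix $0<q<1$ and write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[n]!=[1]\cdots[n]$. Modules are right modules. A dagger denotes the conjugate transpose of a matrix, and $\|\cdot\|$ on matrices is the operator norm. Operators on an algebra act on matrices entrywise. We always put $k:=k_1+k_0$.

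\section{Smooth functions and modules}

\subsection{The quantum group}
We use the conventions of \cite[Sec.~2]{DL15}. The algebra $\OO=\mathcal{A}(\mathrm{SU}_q(3))$ has generators $u^i_j$ and no zero divisors. With $z_j=u^3_j$, the elements $p_{ij}=z_i^*z_j$ generate $\mathcal{A}(\CP^2_q)$. For $i<j$ and $\{i,j,l\}=\{1,2,3\}$ one has
\begin{equation}\label{eq:rel}
u^a_iu^a_j=q\,u^a_ju^a_i\;,\qquad z_l^*=(-q)^{l-3}(u^1_iu^2_j-q\,u^1_ju^2_i)\;,
\end{equation}
and by \cite[Lemma~2.1]{DL15}
\begin{equation}\label{eq:orth}
\begin{gathered}
\sum\nolimits_iu^a_i(u^b_i)^*=\sum\nolimits_iq^{2(a-i)}(u^a_i)^*u^b_i=\delta_{ab}\;,\\
\sum\nolimits_i(u^i_a)^*u^i_b=\sum\nolimits_iq^{2(i-b)}u^i_a(u^i_b)^*=\delta_{ab}\;.
\end{gathered}
\end{equation}
Using the right action of $\mathcal{U}_q(\mathfrak{su}(3))$, set
$$
\sE a=a\za F_1\,,\quad \sF a=a\za E_1\,,\quad Xa=a\za F_2\,,\quad Ya=a\za E_2\,,\quad Z=\sE X\,,\quad W=\sF Y\,.
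$$
This gives a left representation of $\mathcal{U}_q(\mathfrak{su}(3))$ with raising operators $\sE$ and $X$. An element $a$ has \emph{weight} $(m,n)$ if $a\za K_1=q^{m/2}a$ and $a\za K_2=q^{n/2}a$. The operators $\sE$ and $X$ shift weights by $(2,-1)$ and $(-1,2)$, while $\sF$ and $Y$ shift them oppositely. The elements $u^1_j,u^2_j,z_j$ have weights $(-1,0),(1,-1),(0,1)$, and the only non-zero actions on them are
$$
\sE u^1_j=u^2_j\;,\qquad \sF u^2_j=u^1_j\;,\qquad Xu^2_j=z_j\;,\qquad Yz_j=u^2_j\;.
$$
We have $[\sE,Y]=[\sF,X]=0$. If $a$ and $b$ have weights $(m,n)$ and $(m',n')$, then $[X,Y]a=[n]a$ and
\begin{gather}
x(ab)=q^{n'/2}(xa)\,b+q^{-n/2}a\,(xb)\qquad(x=X,Y)\;,\label{eq:leib}\\
X(a^*)=-q^{-1}(Ya)^*\;,\qquad Y(a^*)=-q\,(Xa)^*\;.\label{eq:star}
\end{gather}
The same rules hold for the pair $\sE,\sF$, with $m,m'$ in place of $n,n'$. By the Serre relations $Z$ preserves $\ker\sE$, and on $\ker\sE$ it obeys \eqref{eq:leib} with $m+n$, $m'+n'$ in place of $n,n'$. An element has \emph{spin zero} if it is killed by $\sE$ and $\sF$. For such an element $\sF Za=Xa$, $\sE Wa=Ya$ and $Z(a^*)=q^{-2}(Wa)^*$.

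Let $h$ be the Haar state. On elements of weight $(m,n)$ we use the inner product $\langle a,b\rangle=q^{2(m+n)}h(a^*b)$, with norm $|a|$. Invariance of $h$ shows that $\sF$ is adjoint to $\sE$ and $Y$ to $X$.

The irreducible representations $V_\lambda$ are labelled by integers $\lambda_1\ge\lambda_2\ge\lambda_3$ modulo a common shift; put $|\lambda|=\lambda_1-\lambda_3$. In the Peter--Weyl decomposition $\OO=\bigoplus\OO_\lambda$, the summand $\OO_\lambda$ consists of $\dim V_\lambda$ copies of $V_\lambda$. We need the following case of the Gelfand--Tsetlin formulas; see \cite[Sec.~2.1]{DL10}, with $j_1=m-\lambda_2$ and $j_2=\lambda_2$. The vectors $\omega\in V_\lambda$ of weight $(m,n)$ with $\sE\omega=0$ form a line if $\lambda$ can be shifted so that
\begin{equation}\label{eq:inter}
\lambda_1+\lambda_2+\lambda_3=m-n\;,\qquad\lambda_1\ge m\ge\lambda_2\ge0\ge\lambda_3\;,
\end{equation}
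and they vanish otherwise. On this line
\begin{equation}\label{eq:GT}
|Z\omega|^2=\frac{[\lambda_1-m][m+1-\lambda_2][m+2-\lambda_3]}{[m+2]}\,|\omega|^2\;.
\end{equation}

On elements of spin zero and weight $(0,d)$ define
\begin{equation}\label{eq:box}
\Box:=([2]-\sE\sF)XY+[1-d]\;.
\end{equation}
The element $XYa$ has components of spin $0$ and $1$ only, and $[2]-\sE\sF$ kills the second. So $\Box a$ has spin zero, and $\langle a,\Box a\rangle=[2]\,|Ya|^2+[1-d]\,|a|^2$. Since $|Ya|^2=|Za|^2+[d]\,|a|^2$, formula \eqref{eq:GT} gives
\begin{equation}\label{eq:spec}
\Box=[\lambda_1+1][1-\lambda_3]\quad\text{on the component }\lambda=(\lambda_1,0,\lambda_3)\;.
\end{equation}
Thus $\Box$ is invertible and commutes with the involution.

\subsection{Smooth functions}
For $R\ge1$ let $\HH_R$ be the completion of $\OO$ in the norm $\big(\sum_\lambda R^{2|\lambda|}h(a_\lambda^*a_\lambda)\big)^{1/2}$, and put $\SSS:=\bigcap_R\HH_R$. On $\OO_\lambda$, both the $C^*$-norm and the operators $\sE,\sF,X,Y$ are bounded by $C^{|\lambda|}$ times the $L^2$-norm, for some constant $C$. Multiplication by an element of $\OO_{\lambda'}$ changes $|\lambda|$ by at most $|\lambda'|$. Hence $\SSS$ is a Fr\'echet $*$-subalgebra of $C(\mathrm{SU}_q(3))$ on which all the formulas above hold, and left multiplication by an element of $\SSS$ is bounded on every $\HH_R$.

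Let $\SSS^{m,n}$ be the space of elements of weight $(m,n)$ killed by $\sE$; it is zero for $m<0$. The \emph{smooth functions} on $\CP^2_q$ and the smooth line bundles are
$$
\B:=\SSS^{0,0}\;,\qquad L_N:=\SSS^{0,N}\;.
$$
By \eqref{eq:spec}, $\B$ is the common domain of the powers of the Laplacian $\Box$, and its topology is defined by the seminorms $\|xb\|$ with $x$ a monomial in $\sE,\sF,X,Y$. By \eqref{eq:GT}, an element $b\in\B$ with $Yb=0$ is constant.

\begin{lemma}\label{lem:hol}
The algebras $M_N(\B)$ are closed under holomorphic functional calculus in $M_N(C(\CP^2_q))$.
\end{lemma}
\begin{proof}
We argue as in \cite{BC91}. Let $b\in M_N(\B)$ have norm less than $1$, and let $x$ be a monomial of length $j$. As $b$ has weight zero, the Leibniz rule gives $\|x(b^i)\|\le C\,i^j\|b\|^{i-j}$ with $C$ independent of $i$. So the Neumann series of $b$ converges in $M_N(\B)$. By density, $M_N(\B)$ is closed under inversion in its $C^*$-completion. For a Fr\'echet algebra this implies the claim \cite{Sch92}.
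\end{proof}

In particular $\B$ contains the functions $(1-t^2q^jp_{11})^{\pm1/2}$ used in \cite{DL15}.

\subsection{Modules and their type}
By a \emph{module} we mean $\E=p\B^N$, with $p=p^2=p^\dag\in M_N(\B)$ and Hermitian structure $\xi^\dag\eta$.

We recall some facts from \cite{HS02}. Setting $z_1=0$ defines a surjection $C(\CP^2_q)\to C(\CP^1_q)$. Setting also $z_2=0$ defines a character of $C(\CP^1_q)$, the \emph{classical point}. Both maps have kernel isomorphic to the compact operators. The algebra $C(\CP^2_q)$ is AF and $K_0(C(\CP^2_q))\simeq\Z^3$. Together with Lemma~\ref{lem:hol}, this shows that modules with the same class in $K_0(\B)\simeq\Z^3$ are unitarily isomorphic. In particular \emph{a module with zero class is zero}.

The rank, charge and instanton number of $L_N$ are $1$, $N$ and $\frac12N(N+1)$ \cite[Prop.~4.1]{DL10}. It follows that $[L_0],[L_1],[L_{-1}]$ is a basis of $K_0(\B)$. We say that $\E$ has \emph{type} $(r,k_1,k_0)$ if
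$$
[\E]=(r-k)[L_0]+k_1[L_1]+k_0[L_{-1}]\;.
$$
Its rank is then $r\ge0$, its charge is $k_1-k_0$ and its instanton number is $k_1$.

\section{Connections and Dirac operators}

\subsection{The anti-selfduality equation}
A form in $\Omega^{1,0}$, $\Omega^{0,1}$ or $\Omega^{1,1}_v$ \cite[Sec.~3.1]{DL15} is determined by its first component. With smooth coefficients, this identifies the three spaces with $\SSS^{1,-2}$, $\SSS^{1,1}$ and $\SSS^{2,-1}$. We write one-forms as pairs $\eta=(\eta_-,\eta_+)$, normalized so that $\dd a=(Ya,Za)$. On $\CPb_q$ the self-dual two-forms are those in $\Omega^{1,1}_v$. Up to an overall constant, the self-dual parts of the product and of the differential are
\begin{equation}\label{eq:wedge}
(\eta\wedge_q\eta')^+=q^{-1/2}\eta_+\eta'_--q^{1/2}\eta_-\eta'_+\;,\qquad(\dd\eta)^+=Z\eta_--Y\eta_+\;.
\end{equation}
The identity $(\dd(a\,\dd b))^+=(\dd a\wedge_q\dd b)^+$ follows from \eqref{eq:leib}.

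\begin{rem}
The ratio $-q$ of the two coefficients in \eqref{eq:wedge} is forced by the Leibniz rule and $\dd^2=0$. The constants printed in \cite[Prop.~3.2]{DL15} give $-q^{\pm1/2}$, and we adjust them accordingly.

Indeed, if a second ratio were possible, then $\phi(a\,\dd b):=Ya\,Zb$ would be well defined on $\Omega^1$. It would satisfy $\phi(a\eta)=a\phi(\eta)+(Ya)\eta_+$ and $\phi(\eta a)=\phi(\eta)a-\eta_-Za$. By \eqref{eq:orth} it would vanish on $\partial p_{11}=\sum_jp_{1j}\,\dd p_{j1}$. The relation $(\partial p_{11})p_{11}=q^2p_{11}\partial p_{11}$ of \cite[Lemma~4.4]{DL15} would then give $Yp_{11}\,Zp_{11}=0$, which is false.

The adjustment affects neither \cite[Thm.~4.6]{DL15} nor Proposition~\ref{prop:asd} below, because there the two terms vanish separately.
\end{rem}

For $\E=p\B^N$ put $\widehat\E=p\SSS^N$ and $\E^{m,n}=p(\SSS^{m,n})^N$, with inner product $q^{2(m+n)}h(\xi^\dag\eta)$. A Hermitian connection $\nabla$ on $\E$ is determined by the $(1,0)$ part of its connection form, a matrix $A=pAp$ with entries in $\SSS^{1,-2}$. On vectors of $\widehat\E$ of weight $(m,n)$ define
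$$
\nabla_Y=pY+q^{n/2}A\;,\quad\nabla_X=pX+q^{n/2-1}A^\dag\;,\quad\nabla_Z=\sE\nabla_X\;,\quad\nabla_W=\sF\nabla_Y\;.
$$
Then $\nabla\xi=(\nabla_Y\xi,\nabla_Z\xi)$ for $\xi\in\E$. The following properties are immediate from the definitions.
\begin{itemize}
\item The rules \eqref{eq:leib} and \eqref{eq:star} apply to products $\xi a$ and $\xi^\dag\eta$, with covariant derivatives acting on $\xi$ and $\eta$. In particular $\nabla_X$ is adjoint to $\nabla_Y$.
\item One has $[\sE,\nabla_Y]=[\sF,\nabla_X]=0$. Moreover $\nabla_Z$ preserves $\ker\sE$, and $\nabla_W$ preserves $\ker\sF$.
\end{itemize}
For $m\ge-1$ we therefore have a sequence
\begin{equation}\label{eq:cx}
C(m,n):\qquad\E^{m,n}\xrightarrow{\ \dd_0\ }\E^{m+1,n-2}\oplus\E^{m+1,n+1}\xrightarrow{\ \dd_1\ }\E^{m+2,n-1}\;,
\end{equation}
where $\dd_0=(\nabla_Y,\nabla_Z)$ and $\dd_1\eta=\nabla_Z\eta_--\nabla_Y\eta_+$. Note that $\dd_1\dd_0=\sE[\nabla_X,\nabla_Y]$. By \eqref{eq:wedge}, on $\E=\E^{0,0}$ this operator is the self-dual part of the curvature.

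An \emph{instanton} is a module with a Hermitian connection such that $\dd_1\dd_0=0$ on $\E$. Two instantons are \emph{gauge equivalent} if a unitary module map intertwines the connections.

\begin{lemma}\label{lem:theta}
For an instanton there is a matrix $\theta$ over $\B$ such that $[\nabla_X,\nabla_Y]=[n]+q^n\theta$ on vectors of weight $(m,n)$. In particular each $C(m,n)$ is a complex.
\end{lemma}
\begin{proof}
For $\xi\in\E$ and $a$ of weight $(m,n)$, the Leibniz rule gives
$$
[\nabla_X,\nabla_Y](\xi a)=q^n([\nabla_X,\nabla_Y]\xi)\,a+[n]\,\xi a\;.
$$
By the ASD equation $[\nabla_X,\nabla_Y]\xi\in\E$. Take for $\theta$ the matrix obtained by applying $[\nabla_X,\nabla_Y]$ to the columns of $p$.
\end{proof}

\subsection{A vanishing theorem}
Let $\nabla_Y^\flat$ and $\nabla_Z^\flat$ be the formal adjoints of $\nabla_Y$ and $\nabla_Z$, regarded as maps between the spaces $\E^{m,n}$. They are $\nabla_X$ and $\nabla_Y\sF$, followed by the orthogonal projection onto $\ker\sE$.

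\begin{lemma}\label{lem:weitz}
For an instanton, $m\ge1$ and $\omega\in\E^{m,n}$,
$$
|\nabla_Z^\flat\omega|^2+q^m|\nabla_Y^\flat\omega|^2=\frac{[m]}{[m+1]}\Big(q^{m+1}|\nabla_Y\omega|^2+q^{-1}|\nabla_Z\omega|^2\Big)+q^{-n}[m]\,|\omega|^2\;.
$$
\end{lemma}
\begin{proof}
The map $\omega\mapsto\omega'=\sF^m\omega/[m]!$ sends highest weight vectors isometrically onto lowest weight vectors. Since $\sE^2\nabla_X\omega=0$, we have the orthogonal decomposition
$$
\nabla_X\omega=\nabla_Y^\flat\omega+[m+1]^{-1}\sF\nabla_Z\omega\;.
$$
Applying $\sF^m$ gives $\nabla_X\omega'=(\nabla_Z\omega)'$, an identity which also holds for $m=0$. By adjunction, the lowest weight part of $\nabla_Y\omega'$ is $(\nabla_Z^\flat\omega)'$. As $\sE$ commutes with $\nabla_Y$, we get
$$
\nabla_Y\omega'=(\nabla_Z^\flat\omega)'+[m+1]^{-1}\sE(\nabla_Y\omega)'\;.
$$
Put $\vartheta=\langle\omega,\theta\omega\rangle=\langle\omega',\theta\omega'\rangle$. Lemma~\ref{lem:theta}, applied to $\omega$ and to $\omega'$, gives
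\begin{align*}
|\nabla_Y\omega|^2-|\nabla_Y^\flat\omega|^2-[m+1]^{-1}|\nabla_Z\omega|^2&=[n]\,|\omega|^2+q^n\vartheta\;,\\
|\nabla_Z^\flat\omega|^2+[m+1]^{-1}|\nabla_Y\omega|^2-|\nabla_Z\omega|^2&=[n+m]\,|\omega|^2+q^{n+m}\vartheta\;.
\end{align*}
Subtract $q^m$ times the first line from the second.
\end{proof}

\subsection{Zero modes}
For $n\in\Z$ the \emph{Dirac operator} is
$$
D_n:\E^{0,n-2}\oplus\E^{0,n+1}\to\E^{1,n-1}\;,\qquad D_n(\psi_-,\psi_+)=q^{1/2}\nabla_Z\psi_--\nabla_Y\psi_+\;.
$$
Up to a rescaling of $\psi_-$, it is the map $\dd_1$ of $C(-1,n)$.

\begin{prop}\label{prop:index}
Let $(\E,\nabla)$ be an instanton of type $(r,k_1,k_0)$.
\begin{enumerate}
\item[(a)] $\dim\ker D_n=\frac12n(n-1)\,r+nk_1-(n-1)k_0$ for all $n\in\Z$. In particular $\dim\ker D_1=k_1$ and $\dim\ker D_0=k_0$.
\item[(b)] The cohomology groups $H^0$ and $H^1$ of $C(0,0)$ are finite-dimensional, and $\dim H^0-\dim H^1=r-k$.
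\end{enumerate}
\end{prop}

\begin{proof}
Fix $(m,n)$. For any module with Hermitian connection, let $\DD=(\dd_0^*,\dd_1)$ be the operator from the middle term of \eqref{eq:cx} to the sum of the outer terms.

Consider first $\E=\B$ with $\nabla=\dd$. Then $\DD$ is a direct sum of finite-dimensional blocks labelled by $\lambda$. Normalize $\lambda$ by $\sum\lambda_i=m-n$. By \eqref{eq:inter}, the four spaces in \eqref{eq:cx} meet $V_\lambda$ when $\lambda_1\ge m+i\ge\lambda_2\ge-j\ge\lambda_3$, for $(i,j)=(0,0),(0,1),(1,0),(1,1)$ respectively. The alternating sum of the multiplicities is
$$
(\delta_{\lambda_1,m}-\delta_{\lambda_2,m+1})(\delta_{\lambda_3,0}-\delta_{\lambda_2,-1})\;,
$$
which is non-zero for at most one $\lambda$. Also $\DD\DD^*=\dd_0^*\dd_0\oplus\dd_1\dd_1^*$, and by \eqref{eq:GT} and Lemma~\ref{lem:weitz} this is at least $c\,q^{-|\lambda|}$ for large $|\lambda|$, with $c>0$. So almost all blocks are invertible, with inverses of norm $O(q^{|\lambda|/2})$. Thus $\DD$ and $\DD^*$ have compact parametrices, which map $\HH_R$ to $\HH_{R/\sqrt q}$. Weyl's dimension formula gives
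\begin{equation}\label{eq:ind}
\operatorname{ind}\DD=\tfrac12(m+2)(n-1)(m+n+1)\;.
\end{equation}

For a general $\E=p\B^N$, add to it $(1-p)\B^N$ with any Hermitian connection. The operator of the sum differs from $N$ copies of the previous one by a term which is bounded on every $\HH_R$, and the same holds for the adjoints. Hence the $L^2$-closure of $\DD$ is Fredholm, with index independent of the connection. By iteration of the parametrices, a solution of $\DD\xi=\eta$ or $\DD^*\xi=\eta$ is smooth when $\eta$ is. The index is additive, so it defines a homomorphism on $K_0(\B)$.

The module $L_N$ is isomorphic to $\Psi_N\Psi_N^\dag\B^{r_N}$, where $\Psi_N$ is a column of $r_N$ elements of $L_{-N}$ with $\Psi_N^\dag\Psi_N=1$ and $\Psi_N^\dag X\Psi_N=\Psi_N^\dag Y\Psi_N=0$ \cite[Secs.~2.3 and~4.1]{DL15}. For its Grassmannian connection, multiplication by $\Psi_N$ identifies $\SSS^{m,n+N}$ with $\E^{m,n}$, and $q^{N/2}X$, $q^{N/2}Y$ with $\nabla_X$, $\nabla_Y$. So this connection is an instanton, the monopole of \cite{DL10}, and its index is \eqref{eq:ind} with $n+N$ in place of $n$. Taking $N=0,\pm1$, we find that for a module of type $(r,k_1,k_0)$ the index is the number in (a) when $m=-1$, and is $k-r$ when $m=n=0$.

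Finally, for an instanton $\dd_1\dd_0=0$, and $\dd_1^*$ is injective by Lemma~\ref{lem:weitz}. Therefore $\ker\DD^*=\ker\dd_0$. A smooth $\dd_1$-closed element orthogonal to $\ker\DD$ equals $\dd_0s+\dd_1^*\omega$ with $s,\omega$ smooth, and applying $\dd_1$ shows that $\dd_1^*\omega=0$. So $\ker\DD\simeq H^1$, and both claims follow.
\end{proof}

\section{Instantons from matrices}

\subsection{The ADHM equations}
Let $\T_1$ be the span of the $u^2_j$ and $\T_0$ the span of the $(u^1_j)^*$, so that $\T_n\subset\SSS^{1,-n}$. For $\tau\in\T_n$ put $\bar\tau=\sF\tau$, $\tau_+=X\tau$ and $\tau_-=Y\bar\tau$. The elements $\tau_\pm$ have spin zero, and one checks on generators that
\begin{equation}\label{eq:tw}
Y\tau=Z\tau=X\bar\tau=0\;,\qquad Y\tau_+=n\tau\;,\qquad Z\tau_-=(1-n)\tau\;.
\end{equation}
Fix $k_1,k_0\ge0$. Put $n_\alpha=1$ for the first $k_1$ indices $\alpha\in\{1,\dots,k\}$, and $n_\alpha=0$ for the others. Blocks of columns and matrices are labelled $1$ and $0$ accordingly. We use the following notation:
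\begin{itemize}
\item $\kappa=\operatorname{diag}(q^{-n_\alpha/2})$;
\item $\T$ is the $3k$-dimensional space of columns $\tau$ with $\tau_\alpha\in\T_{n_\alpha}$;
\item $\GG$ is the algebra of $k\times k$ matrices $f$ with $f_{\alpha\beta}\in\SSS^{0,n_\beta-n_\alpha}$;
\item $\WW\subset\SSS^{2k}$ is the $\B$-module of pairs $(\sigma,\bar\sigma)$ with $\sigma_\alpha\in\SSS^{1,-n_\alpha}$ and $\bar\sigma=\sF\sigma$.
\end{itemize}
For $\tau\in\T$, $f\in\GG$ and $(\sigma,\bar\sigma)\in\WW$, the element $\tau^\dag f\sigma+\bar\tau^\dag f\bar\sigma$ has weight zero and is killed by $\sE$, so it lies in $\B$.

By \eqref{eq:orth}, the matrices $(u^i_j)$ and $((u^i_j)^*)$ are invertible. They give isomorphisms $\B^3\simeq\SSS^{1,-1}\oplus L_1$ and $\B^3\simeq\SSS^{1,0}\oplus L_{-1}$. Hence $\WW$ is finitely generated projective, it spans $\SSS^{2k}$ over $\SSS$, and
\begin{equation}\label{eq:KW}
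[\WW]=3k[L_0]-k_1[L_1]-k_0[L_{-1}]\;.
\end{equation}

A matrix $T$ with columns in $\T$, and the matrix $\bar T=\sF T$, have the form
\begin{equation}\label{eq:T}
T=\begin{pmatrix}\sum_ja_ju^2_j\\[3pt]\sum_jq^{1-j}b_j(u^1_j)^*\end{pmatrix},\qquad
\bar T=\begin{pmatrix}\sum_ja_ju^1_j\\[3pt]-\sum_jq^{2-j}b_j(u^2_j)^*\end{pmatrix},
\end{equation}
where the $a_j$ and $b_j$ are complex matrices with $k_1$ and $k_0$ rows.

\begin{lemma}\label{lem:adhm}
One has $T\bar T^\dag=0$ if and only if there are complex matrices $g_1,g_0,\mu_1,\mu_2,\mu_3$ such that
\begin{equation}\label{eq:gram}
a_ia_j^\dag=\delta_{ij}g_1\;,\qquad b_ib_j^\dag=\delta_{ij}g_0\;,\qquad a_ib_j^\dag=M(\mu)_{ij}\;.
\end{equation}
In that case
$$
g:=TT^\dag=\bar T\bar T^\dag=\begin{pmatrix}g_1&w\\w^\dag&g_0\end{pmatrix},\qquad w=\sum\nolimits_j\mu_jz_j^*\;.
$$
\end{lemma}
\begin{proof}
The four blocks of $T\bar T^\dag$ involve the products $u^2_i(u^1_j)^*$, $(u^1_i)^*u^2_j$, $u^2_iu^2_j$ and $(u^1_ju^1_i)^*$. Under the left action of $\mathcal{U}_q(\mathfrak{su}(3))$, each family spans a non-zero quotient of a representation with two irreducible summands. One summand is killed by \eqref{eq:orth} or \eqref{eq:rel}, so there are no further linear relations.

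The diagonal blocks thus vanish exactly when the first two equations in \eqref{eq:gram} hold. The off-diagonal blocks vanish exactly when $a_ib_i^\dag=0$ and $a_jb_i^\dag=-q^{1+i-j}a_ib_j^\dag$ for $i<j$. This is the shape of the matrix \eqref{eq:M}.

Next, $\sF(T\bar T^\dag)=q^{1/2}(\bar T\bar T^\dag-TT^\dag)$. The diagonal blocks of $g$ follow from \eqref{eq:orth}. The upper right block of $\bar T\bar T^\dag$ is $-\sum_{i<j}q^{2-j}M_{ij}(u^1_iu^2_j-q\,u^1_ju^2_i)$, which equals $w$ by \eqref{eq:rel}.
\end{proof}

We normalize $g_1=1$ and $g_0=1$. Then \eqref{eq:gram} says that the rows of the $a_j$ and $b_j$ have Gram matrix $\left(\begin{smallmatrix}1&M\\M^\dag&1\end{smallmatrix}\right)$. This matrix is positive if and only if $\|M\|\le1$, and its rank is $3k-\dim\ker(1-M^\dag M)$. So \eqref{eq:gram} has a solution with $r+2k$ columns precisely when the first and third conditions in \eqref{eq:data} hold. The solution is unique up to $\mathrm{U}(r+2k)$.

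\subsection{Non-degeneracy}
Classically the matrix $g$ can degenerate at any point of the plane. For $q<1$, only the classical point has to be tested.

\begin{prop}\label{prop:nondeg}
Assume \eqref{eq:gram} with $g_1=1$ and $g_0=1$. Then $g$ is invertible in $\GG$ if and only if $\|\mu_3\|<1$.
\end{prop}
\begin{proof}
Since $g\ge0$, we have $\|w\|\le1$. By Lemma~\ref{lem:hol}, applied to $1-ww^\dag$, the matrix $g$ is invertible in $\GG$ if and only if $\|w\|<1$. Evaluation at the classical point gives $\|\mu_3\|\le\|w\|$. It remains to assume $\|\mu_3\|<1$ and to prove $\|w\|<1$.

We first show that $\|w\|<1$ after setting $z_1=0$. Otherwise there are a representation $\HH$ with $z_1=0$ and unit vectors $v_n\in\C^{k_n}\otimes\HH$ with $\langle v_1,wv_0\rangle=1$. That is,
$$
1=\langle\mu_2^\dag v_1,z_2^*v_0\rangle+\langle\mu_3^\dag v_1,z_3^*v_0\rangle=\langle qz_2v_1,q^{-1}\mu_2v_0\rangle+\langle z_3v_1,\mu_3v_0\rangle\;.
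$$
The first block row and the first block column of $M$ are contractions, so
$$
\mu_2\mu_2^\dag+\mu_3\mu_3^\dag\le1\;,\qquad q^{-2}\mu_2^\dag\mu_2+\mu_3^\dag\mu_3\le1\;.
$$
Also $z_2z_2^*+z_3z_3^*=q^2z_2^*z_2+z_3^*z_3=1$. Equality in the Cauchy--Schwarz inequality now gives
$$
z_j^*v_0=\mu_j^\dag v_1\quad(j=2,3)\;,\qquad q^2z_2v_1=\mu_2v_0\;,\qquad z_3v_1=\mu_3v_0\;.
$$
Therefore the span of the $k_1$ components of $v_1$ is stable under all the $z_i^*z_j$. A finite-dimensional representation of $C(\CP^1_q)$ kills the compact operators, so $z_3^*z_3=1$ on this span. Hence $\|\mu_3v_0\|=\|z_3v_1\|=1$, a contradiction.

So $1-ww^\dag$ is invertible modulo the compact operators. If it is not invertible, then $0$ is an isolated point of its spectrum, and by Lemma~\ref{lem:hol} the spectral projection has entries in $\B$. Let $v_1$ be a non-zero column of this projection. Put $v_0=-w^\dag v_1$ and $v=(v_1,v_0)$, so that $gv=0$.

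On $\SSS^k$ the matrices $g$, $T^\dag$ and $\bar T^\dag$ have the same kernel. By \eqref{eq:tw}, for every $y\in\SSS^k$,
$$
X(T^\dag y)=T^\dag\kappa Xy\;,\qquad Y(\bar T^\dag y)=q^{1/2}\bar T^\dag\kappa Yy\;.
$$
The kernel is thus stable under $\kappa X$ and $\kappa Y$. As $v_1$ has weight $(0,0)$ and $v_0$ has weight $(0,1)$, the kernel contains $\kappa^2[X,Y]v=(0,v_0)$. Since $g_0=1$ this forces $v_0=0$, and then $v_1=0$, a contradiction.
\end{proof}

\subsection{The connection}
Let $\mu$ satisfy \eqref{eq:data}. Choose $T$ with $r+2k$ columns as above, and put
$$
f=g^{-1}\;,\qquad P=1-T^\dag fT-\bar T^\dag f\bar T\in M_{r+2k}(\B)\;.
$$
By Lemma~\ref{lem:adhm}, $P$ is the projection onto the common kernel of $T$ and $\bar T$.

\begin{prop}\label{prop:asd}
The module $\E(r,\mu):=P\B^{r+2k}$, with the connection $P\circ\dd$, is an instanton of type $(r,k_1,k_0)$.
\end{prop}
\begin{proof}
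The map $\xi\mapsto(P\xi,T\xi,\bar T\xi)$ is an isomorphism $\B^{r+2k}\to\E(r,\mu)\oplus\WW$, with inverse $(\eta,\sigma,\bar\sigma)\mapsto\eta+T^\dag f\sigma+\bar T^\dag f\bar\sigma$. So \eqref{eq:KW} gives the type.

Since $PT^\dag=P\bar T^\dag=0$, the Leibniz rule and \eqref{eq:tw} give $P\,YP=\psi_-T$ and $P\,XP=\psi_+\bar T$, where
$$
\psi_-=q\,PT_+^\dag\kappa f\;,\qquad\psi_+=q^{-1/2}PT_-^\dag\kappa f\;.
$$
The entries of $\psi_\pm$ have spin zero. Applying $\sE$ and $\sF$, and then taking adjoints, we obtain
\begin{equation}\label{eq:dP}
\begin{aligned}
P\,YP&=\psi_-T\;,& P\,ZP&=\psi_+T\;,\\
(YP)P&=-q\,\bar T^\dag\psi_+^\dag\;,& (ZP)P&=q^{-2}\bar T^\dag\psi_-^\dag\;.
\end{aligned}
\end{equation}
The self-dual part of the curvature is $P(q^{-1/2}ZP\,YP-q^{1/2}YP\,ZP)P$. Each of its two terms contains the factor $T\bar T^\dag=0$.
\end{proof}

The group $\mathrm{U}(k_1)\times\mathrm{U}(k_0)$ acts on triples by $\mu_j\mapsto U_1\mu_jU_0^\dag$. The gauge class of $\E(r,\mu)$ depends only on $r$ and on the orbit of $\mu$. We can now state the main result.

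\begin{thm}\label{thm}
Let $0<q<1$. Every instanton on $\CPb_q$ has a type with $r,k_1,k_0\ge0$. For each such type, the map $\mu\mapsto\E(r,\mu)$ is a bijection from the set of $\mathrm{U}(k_1)\times\mathrm{U}(k_0)$-orbits of triples satisfying \eqref{eq:data} onto the set of gauge classes of instantons of type $(r,k_1,k_0)$.
\end{thm}

The first assertion follows from Proposition~\ref{prop:index}(a). The bijection is proved in the next section.

\section{Matrices from instantons}

\subsection{Two identities}
Let $(\E,\nabla)$ be an instanton. Let $\psi_\pm$ be two matrices with $k$ columns, such that the pair of columns of index $\alpha$ lies in $\ker D_{n_\alpha}$. Define a positive element of $\GG$ by
\begin{equation}\label{eq:rho}
\rho=\kappa^{-2}\big(q\,\psi_+^\dag\psi_++q^{-3}\psi_-^\dag\psi_-\big)\kappa^{-2}\;.
\end{equation}
Let $\NN$ be the vector space of pairs $\nu=(s,\tau)\in\E\times\T$ such that
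\begin{equation}\label{eq:N}
\nabla_Ys=\psi_-\tau\;,\qquad\nabla_Zs=\psi_+\tau\;.
\end{equation}
By \eqref{eq:tw}, for any $\tau\in\T$,
\begin{equation}\label{eq:closed}
\dd_1(\psi_-\tau,\psi_+\tau)=\big(q^{1/2}\nabla_Z\psi_--\nabla_Y\psi_+\big)\kappa\tau\;.
\end{equation}
So the Dirac equation says that the right-hand side of \eqref{eq:N} is closed.

Given $f=f^\dag\in\GG$, define a $\B$-valued Hermitian form on $\NN$ by
$$
G(\nu,\nu')=s^\dag s'+\tau^\dag f\tau'+\bar\tau^\dag f\bar\tau'\;.
$$
With $\varphi=\kappa f\kappa$, put
\begin{align*}
\chi_-&=(Y\varphi)\bar\tau-q^{-1}(W\varphi)\tau+q^{-1/2}\kappa^{-1}\varphi\tau_-\;,&\delta_-&=\psi_+^\dag s-\chi_-\;,\\
\chi_+&=q(X\varphi)\tau-q^2(Z\varphi)\bar\tau+q\,\kappa^{-1}\varphi\tau_+\;,&\delta_+&=\psi_-^\dag s-\chi_+\;.
\end{align*}
These columns are killed by $\sE$. The components of $\delta_-$ and $\delta_+$ of index $\alpha$ lie in $\SSS^{0,-1-n_\alpha}$ and $\SSS^{0,2-n_\alpha}$. The next two lemmas are proved in Appendix~\ref{app}.

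\begin{lemma}\label{lem:ids}
For all $\nu,\nu'\in\NN$,
\begin{align}
q^{5/2}Z\delta_-+Y\delta_+&=q^2\kappa\,(\rho-\Box f)\,\kappa^2\tau\;,\label{eq:A}\\
Y\,G(\nu,\nu')&=\delta_+^\dag\tau'-q\,\bar\tau^\dag\delta'_-\;.\label{eq:B}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:pos}
Let $\rho\in\GG$ be positive, with $h(\rho_{11})$ and $h(\rho_{00})$ positive definite, and let $f=\Box^{-1}\rho$. Then $h(\tau^\dag f\tau+\bar\tau^\dag f\bar\tau)>0$ for every non-zero $\tau\in\T$.
\end{lemma}

\subsection{Completeness}\label{sec:compl}
\begin{proof}[Proof of Theorem~\ref{thm}: surjectivity]
Let $(\E,\nabla)$ be an instanton of type $(r,k_1,k_0)$, with $\E=p\B^N$. By Proposition~\ref{prop:index}(a), we can take for the columns of $\psi_\pm$ a basis of $\ker D_1$ followed by a basis of $\ker D_0$.

By \eqref{eq:closed} there is an exact sequence $0\to H^0\to\NN\to\T\to H^1$. So $\NN$ is finite-dimensional, and Proposition~\ref{prop:index}(b) gives
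\begin{equation}\label{eq:dim}
\dim\NN\ge3k+\dim H^0-\dim H^1=r+2k\;.
\end{equation}

Take $f=\Box^{-1}\rho$, which is self-adjoint. By \eqref{eq:A}, the pair of components of $(\delta_-,\delta_+)$ of index $\alpha$ is, after rescaling, a zero mode of $D_{1-n_\alpha}$ for the trivial instanton $(\B,\dd)$. That instanton has type $(1,0,0)$, so it has no such zero modes, and $\delta_\pm=0$. By \eqref{eq:B} the form $G$ takes constant values. Thus $G=h\circ G$, and $G$ is positive definite by Lemma~\ref{lem:pos}.

Choose a $G$-orthonormal basis of $\NN$, and let $S$ and $T$ be the matrices whose columns are its components $s$ and $\tau$. Then
$$
S^\dag S+T^\dag fT+\bar T^\dag f\bar T=1\;.
$$
In other words, the module map $\Phi:\B^{\dim\NN}\to\E\oplus\WW$, $\xi\mapsto(S\xi,T\xi,\bar T\xi)$, has the left inverse $\Phi'=(S^\dag,T^\dag f,\bar T^\dag f)$. By \eqref{eq:KW}, the class of $\E\oplus\WW$ is $(r+2k)[L_0]$. By \eqref{eq:dim}, we can form the module $\ker\Phi'\oplus\B^{\dim\NN-r-2k}$, and its class is zero. So this module is zero. Hence $\dim\NN=r+2k$ and $\Phi$ is an isomorphism.

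The identity $\Phi\Phi'=1$ extends to the $\SSS$-span $\widehat\E\oplus\SSS^{2k}$ of $\E\oplus\WW$. Its blocks give
$$
SS^\dag=p\;,\qquad TS^\dag=\bar TS^\dag=0\;,\qquad TT^\dag f=1\;,\qquad T\bar T^\dag f=0\;.
$$
Since $f$ and $g=TT^\dag$ are self-adjoint, they are inverse to each other, and $T\bar T^\dag=0$. So Lemma~\ref{lem:adhm} applies, with $g_1$ and $g_0$ positive definite.

A change $\psi_\pm\mapsto\psi_\pm U$ of the two bases replaces $T$ by $U^{-1}T$ and $f$ by $U^\dag fU$, and leaves $G$ unchanged. We can therefore arrange that $g_1=1$ and $g_0=1$, and this fixes the bases up to $\mathrm{U}(k_1)\times\mathrm{U}(k_0)$. The resulting triple $\mu$ satisfies \eqref{eq:data}, by the discussion after Lemma~\ref{lem:adhm} and by Proposition~\ref{prop:nondeg}. By construction, its orbit depends only on the gauge class of $(\E,\nabla)$.

Finally $S^\dag S=P$, so $S$ is a unitary map $\E(r,\mu)\to\E$. For $\xi\in\E(r,\mu)$ we have $T\xi=0$, and \eqref{eq:N} gives
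$$
\nabla(S\xi)=(\psi_-T\xi,\psi_+T\xi)+S\,\dd\xi=S\,(P\,\dd\xi)\;.
$$
Thus $S$ is a gauge equivalence.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm}: injectivity]
We show that the construction of Sec.~\ref{sec:compl}, applied to $\E(r,\mu)$, returns the orbit of $\mu$. Let $T$, $f$, $P$ and $\psi_\pm$ be as in Proposition~\ref{prop:asd} and its proof.

By \eqref{eq:dP}, the pair $(Pv,Tv)$ satisfies \eqref{eq:N} for every $v\in\C^{r+2k}$. Since $\dd_1\dd_0=0$ and $T$ has a right inverse, \eqref{eq:closed} shows that the columns of $\psi_\pm$ are zero modes. So Lemma~\ref{lem:ids} applies.

On these pairs $G(\nu,\nu')=v^\dag v'$ is constant. Regard $\delta_\pm$ as $k\times(r+2k)$ matrices. Then \eqref{eq:B} reads
$$
\delta_+^\dag T=q\,\bar T^\dag\delta_-\;.
$$
Multiplying on the right by $\bar T^\dag$, and using that $\bar T^\dag$ has a left inverse, we get $\delta_-\bar T^\dag=0$. Applying $\sF$ gives $\delta_-T^\dag=0$. Multiplying the displayed identity on the right by $T^\dag$ now gives $\delta_+^\dag g=0$. Hence $\delta_+=0$, and then $\delta_-=0$. By \eqref{eq:A} we conclude that $\Box f=\rho$.

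In particular $h(\rho_{nn})=h(f_{nn})$ is positive definite for $n=0,1$. So the zero modes in each block are linearly independent, and by Proposition~\ref{prop:index}(a) they are bases of $\ker D_1$ and $\ker D_0$. With these bases, Sec.~\ref{sec:compl} produces the same $f$. The map $v\mapsto(Pv,Tv)$ is an isometry into $\NN$, and it is onto because $\dim\NN=r+2k$. We therefore recover the same $T$, and the same $\mu$.
\end{proof}

\section{The moduli spaces}

An instanton is \emph{irreducible} if it is non-zero and is not an orthogonal sum of two non-zero instantons. The map $(r,\mu)\mapsto\E(r,\mu)$ respects direct sums, and $k=0$ gives the trivial instantons $(\B^r,\dd)$. Put
$$
r(\mu)=k-\dim\ker(1-M^\dag M)\;.
$$
Then $\E(r,\mu)$ is the sum of $\E(r(\mu),\mu)$ and a trivial instanton. By Theorem~\ref{thm}, for $k>0$ the instanton $\E(r,\mu)$ is irreducible if and only if $r=r(\mu)$ and the triple $\mu$ is not an orthogonal direct sum of smaller triples.

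\subsection{One-instantons}
\begin{cor}\label{cor:one}
The gauge classes of instantons on $L_1\oplus L_{-1}$ are parametrized by the closed cone $\{\mu\in\C^3:\|M(\mu)\|\le1\}/\mathrm{U}(1)$ over $\CP^2$, with the point $[0:0:1]$ of its base removed.
\begin{enumerate}
\item[(a)] The vertex is the sum of the two monopoles. The points with $0<\|M\|<1$ are irreducible.
\item[(b)] A point of the base with $\mu_2\ne0$ is the sum of $(\B,\dd)$ and an irreducible instanton of type $(1,1,1)$.
\item[(c)] A point of the base with $\mu_2=0$ is the sum of $(\B^2,\dd)$ and an instanton of type $(0,1,1)$.
\item[(d)] The connection $\widetilde\nabla_t$ of \cite{DL15} is the point $\mu=(-qt,0,0)$.
\end{enumerate}
\end{cor}
\begin{proof}
For the type $(2,1,1)$ the third condition in \eqref{eq:data} is empty. If $\|M\|\le1$ and $|\mu_3|=1$, then $\mu_1=\mu_2=0$. This gives the parametrization, and (a) follows from the criterion above.

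Put $x_1=q^{-1}|\mu_1|$, $x_2=|\mu_2|$ and $x_3=|\mu_3|<1$. Two of the principal $2\times2$ minors of $1-M^\dag M$ are
$$
(1-x_3^2)(1-x_1^2-q^{-2}x_2^2-x_3^2)\qquad\text{and}\qquad(1-x_1^2)(1-x_1^2-x_2^2-x_3^2)\;.
$$
They cannot both vanish if $x_2\ne0$, so $r(\mu)=1$ in case (b). If $\mu_2=0$ then $M$ is antisymmetric, and its non-zero singular value is double. So $r(\mu)=0$ in case (c).

For (d), let $t=\sin2\vartheta$, and let $e_1,\dots,e_6$ be the standard row vectors. The rows
\begin{align*}
a_1&=e_1\;,&a_2&=\cos\vartheta\,e_2-\sin\vartheta\,e_6\;,&a_3&=\cos\vartheta\,e_3-\sin\vartheta\,e_5\;,\\
b_1&=e_4\;,&b_2&=\cos\vartheta\,e_5-\sin\vartheta\,e_3\;,&b_3&=\sin\vartheta\,e_2-\cos\vartheta\,e_6
\end{align*}
solve \eqref{eq:gram} with $\mu=(-qt,0,0)$. The connection $\widetilde\nabla_t$ is the Grassmannian connection of $\widetilde\Psi\widetilde\Psi^\dag$ \cite[Sec.~4.2]{DL15}. Up to right factors, the two columns of $\widetilde\Psi$ are
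\begin{align*}
y&=(\cos2\vartheta\,z_1^*,\ \cos\vartheta\,z_2^*,\ \cos\vartheta\,z_3^*,\ 0,\ \sin\vartheta\,z_3^*,\ \sin\vartheta\,z_2^*)^t\;,\\
y'&=(0,\ -\sin\vartheta\,z_3,\ q\sin\vartheta\,z_2,\ q^2\cos2\vartheta\,z_1,\ q\cos\vartheta\,z_2,\ -\cos\vartheta\,z_3)^t\;.
\end{align*}
One has $a_jy=\cos2\vartheta\,z_j^*$, $b_jy'=q^{3-j}\cos2\vartheta\,z_j$ and $a_jy'=b_jy=0$. By \eqref{eq:orth}, both columns are killed by $T$ and $\bar T$, so $\widetilde\Psi\widetilde\Psi^\dag\le P$. The two projections have the same class, so they are equal.
\end{proof}

In particular the family $\widetilde\nabla_t$ extends to $t=1$. There it splits off a non-zero instanton of rank zero, which has no classical counterpart.

\subsection{Higher instanton numbers}
\begin{cor}
For every $j\ge1$ there are an irreducible instanton of type $(1,j,j)$ and a one-parameter family of pairwise inequivalent irreducible instantons of type $(2,j,j)$.
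\end{cor}
\begin{proof}
For $0<t\le1$ define operators on $\C^j$ by
$$
Ce_i=tq^{i-1}e_i\;,\qquad Ae_i=\sqrt{1-t^2q^{2i}}\;e_{i+1}\quad(i<j)\;,\qquad Ae_j=0\;,
$$
and let $\mu=(qA,qC,0)$. The non-zero eigenvalues of $M^\dag M$ are those of the two matrices
$$
A^\dag A+q^2C^2=\operatorname{diag}(1,\dots,1,t^2q^{2j})\;,\qquad AA^\dag+C^2=\operatorname{diag}(t^2,1,\dots,1)\;.
$$
So $\|M\|\le1$, with $r(\mu)=2$ for $t<1$ and $r(\mu)=1$ for $t=1$.

Suppose that orthogonal projections $\Pi_1,\Pi_0$ satisfy $\Pi_1\mu_i=\mu_i\Pi_0$ for all $i$. Then $\Pi_0$ commutes with $C^2$, which has simple spectrum. So $\Pi_0=\Pi_1$ is diagonal, and as it commutes with $A$ it is $0$ or $1$. Thus $\mu$ is indecomposable. The invariant $\|\mu_2\|=qt$ distinguishes the members of the family.
\end{proof}

\subsection{The modules which carry instantons}
\begin{cor}
For a module $\E$ of type $(r,k_1,k_0)$ the following are equivalent:
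\begin{enumerate}
\item[(i)] $\E$ carries an instanton;
\item[(ii)] $\frac12n(n-1)\,r+nk_1\ge(n-1)k_0$ for all $n\in\Z$;
\item[(iii)] $\E$ is a direct sum of line bundles $L_N$ and of modules of type $(0,1,1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{prop:index}(a) shows that (i) implies (ii). The monopoles and Corollary~\ref{cor:one}(c) show that (iii) implies (i).

Assume (ii), and write $I_n(\E)\ge0$ for the difference of its two sides. If $r=0$, then $k_1=k_0\ge0$ and (iii) holds. If $r\ge1$, write $k_1-k_0=-nr+j$ with $0\le j<r$. The module $\E'=L_{-n}^{\,r-j}\oplus L_{1-n}^{\,j}$ has the same rank and charge as $\E$. Since $I_n(L_N)=\frac12(n+N)(n+N-1)$, we have $I_n(\E')=0$. So $[\E]-[\E']$ has type $(0,i,i)$ with $i=I_n(\E)\ge0$. As modules are determined by their classes, (iii) follows.
\end{proof}

\appendix
\section{The proofs of Lemmas~\ref{lem:ids} and~\ref{lem:pos}}\label{app}

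\begin{proof}[Proof of Lemma~\ref{lem:ids}]
It is enough to treat one entry $\varphi=\varphi_{\alpha\beta}$ at a time. Put $l=n_\alpha$, $n=n_\beta$ and $d=n-l$, so that $\varphi\in\SSS^{0,d}$. For $\tau\in\T_n$, the contributions of this entry to $\chi_\pm$ are
\begin{align*}
\chi_-&=(Y\varphi)\bar\tau-q^{-1}(W\varphi)\tau+q^{(l-1)/2}\varphi\tau_-\;,\\
\chi_+&=q(X\varphi)\tau-q^2(Z\varphi)\bar\tau+q^{1+l/2}\varphi\tau_+\;.
\end{align*}
Using \eqref{eq:leib}, \eqref{eq:tw} and $XW=\sF XY$, we compute
\begin{align*}
Y\chi_+={}&q^{1-n/2}(YX\varphi)\tau-q^{(5-n)/2}(YZ\varphi)\bar\tau\\
&+q^{2-d/2}(Y\varphi)\tau_+-q^{(3-d)/2}(Z\varphi)\tau_-+n\,q^{1+l-n/2}\varphi\tau\;,\\[3pt]
q^{5/2}Z\chi_-={}&q^{2-n/2}\big((q-\sE\sF)XY\varphi\big)\tau+q^{(5-n)/2}(ZY\varphi)\bar\tau\\
&-q^{2-d/2}(Y\varphi)\tau_++q^{(3-d)/2}(Z\varphi)\tau_-+(1-n)\,q^{2+l-n/2}\varphi\tau\;.
\end{align*}
In the sum, the terms in $\bar\tau$ and $\tau_\pm$ cancel, because $ZY\varphi=YZ\varphi$. We have $YX\varphi=XY\varphi-[d]\varphi$, and $nq^{-1}+1-n=q^{-n}$ for $n=0,1$. Since $q^{-d}-q^{-1}[d]=[1-d]$, the sum is $q^{2-n/2}(\Box\varphi)\tau$. In matrix form,
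\begin{equation}\label{eq:A1}
q^{5/2}Z\chi_-+Y\chi_+=q^2\kappa(\Box f)\kappa^2\tau\;.
\end{equation}
On the other hand, by \eqref{eq:N},
\begin{align*}
Z(\psi_+^\dag s)&=q^{-2}(\nabla_W\psi_+)^\dag s+q^{1/2}\kappa^{-1}\psi_+^\dag\psi_+\tau\;,\\
Y(\psi_-^\dag s)&=-q(\nabla_X\psi_-)^\dag s+q^{-1}\kappa^{-1}\psi_-^\dag\psi_-\tau\;.
\end{align*}
Applying $\sF$ to the Dirac equation gives $\nabla_W\psi_+=q^{1/2}\nabla_X\psi_-$. Therefore
$$
q^{5/2}Z(\psi_+^\dag s)+Y(\psi_-^\dag s)=q^2\kappa\rho\kappa^2\tau\;,
$$
and subtracting \eqref{eq:A1} proves \eqref{eq:A}.

For \eqref{eq:B}, take $\tau\in\T_l$, $\tau'\in\T_n$ and the entry $f=q^{(l+n)/2}\varphi$. Then
\begin{align*}
Y(\tau^*f\tau'+\bar\tau^*f\bar\tau')={}&-q^{1+n/2}\tau_+^*\varphi\tau'+\tau^*(Y\varphi)\tau'\\
&+q\,\bar\tau^*(Y\varphi)\bar\tau'+q^{(l+1)/2}\bar\tau^*\varphi\tau'_-\;.
\end{align*}
Add and subtract $\bar\tau^*(W\varphi)\tau'$, and use $X(\varphi^*)=-q^{-1}(Y\varphi)^*$ and $Z(\varphi^*)=q^{-2}(W\varphi)^*$. Summing over the entries of $f=f^\dag$, we get
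$$
Y(\tau^\dag f\tau'+\bar\tau^\dag f\bar\tau')=q\,\bar\tau^\dag\chi'_--\chi_+^\dag\tau'\;.
$$
Since $\nabla_Xs=\sF\nabla_Zs=\psi_+\bar\tau$, we also have
$$
Y(s^\dag s')=-q\,\bar\tau^\dag\psi_+^\dag s'+(\psi_-^\dag s)^\dag\tau'\;.
$$
The sum of the last two formulas is \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
For $a$ of spin zero, the identity $h(\sE(\tau^*a\bar\tau'))=0$ gives
\begin{equation}\label{eq:bar}
h(\bar\tau^*a\bar\tau')=q^2h(\tau^*a\tau')\;.
\end{equation}
So it is enough to prove $h(\tau^\dag f\tau)>0$. Write $\tau$ in blocks $(\tau_1,\tau_0)$, and put $t_{ln}(a)=h(\tau_l^\dag a_{ln}\tau_n)$. Let $\rho^0$ be the constant block diagonal matrix with blocks $h(\rho_{11})$ and $h(\rho_{00})$.

Only the components of $a$ with $|\lambda|\le2$ contribute to $t_{ln}(a)$. In an off-diagonal block this leaves $|\lambda|=1$, where $\Box=[2]$ by \eqref{eq:spec}. In a diagonal block it leaves the constants, where $\Box=1$, and $\lambda=(1,0,-1)$, where $\Box=[2]^2$. As $[2]^2-1=[3]$, we obtain
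\begin{equation}\label{eq:pos1}
h(\tau^\dag f\tau)=\frac{t_{10}(\rho)+t_{01}(\rho)}{[2]}+\sum_{n=0,1}\frac{t_{nn}(\rho)+[3]\,t_{nn}(\rho^0)}{[2]^2}\;.
\end{equation}
We claim that
\begin{equation}\label{eq:pos2}
[3]\,t_{11}(\rho^0)\ge q^{-1}[2]\,t_{11}(\rho)\;,\qquad[3]\,t_{00}(\rho^0)\ge q\,[2]\,t_{00}(\rho)\;.
\end{equation}
We use the Schur relations and the modular property of $h$ \cite[Ch.~11]{KS97}. In our conventions they read
\begin{gather*}
h\big((u^i_j)^*u^i_l\big)=\delta_{jl}\,q^{4-2i}/[3]\;,\qquad h\big(u^i_j(u^i_l)^*\big)=\delta_{jl}\,q^{2j-4}/[3]\;,\\
h\big((u^i_j)^*b\big)=q^{8-2i-2j}h\big(b(u^i_j)^*\big)\;,\qquad h(u^i_jb)=q^{2i+2j-8}h(bu^i_j)\;.
\end{gather*}
Together with \eqref{eq:orth}, they give
\begin{equation}\label{eq:avg}
\begin{aligned}
\sum\nolimits_iq^{4i}h\big((u^i_j)^*a\,u^i_l\big)&=q^8\delta_{jl}\,h(a)\;,\\
\sum\nolimits_iq^{-2i}h\big(u^i_j\,a\,(u^i_l)^*\big)&=q^{2j-8}\delta_{jl}\,h(a)\;.
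\end{aligned}
\end{equation}

Write $\tau_1=\sum_jc_ju^2_j$ with constant columns $c_j$. Put $y_i=\sum_jc_ju^i_j$ and $t^i=h(y_i^\dag\rho_{11}y_i)\ge0$. Then $t^2=t_{11}(\rho)$, and $t^1=q^2t^2$ by \eqref{eq:bar}. By \eqref{eq:avg} and the Schur relations,
$$
(q^6+q^8)\,t_{11}(\rho)\le\sum\nolimits_iq^{4i}t^i=q^8[3]\,t_{11}(\rho^0)\;.
$$
Similarly, write $\tau_0=\sum_jc_j(u^1_j)^*$, and put $y_i=\sum_jc_j(u^i_j)^*$ and $t^i=h(y_i^\dag\rho_{00}y_i)$. Now $\bar\tau_0=-qy_2$, so $t^1=t^2=t_{00}(\rho)$, and
$$
(q^{-2}+q^{-4})\,t_{00}(\rho)\le\sum\nolimits_iq^{-2i}t^i=q^{-4}[3]\,t_{00}(\rho^0)\;.
$$
This proves \eqref{eq:pos2}.

Put $\tilde\tau=(q^{-1/2}\tau_1,q^{1/2}\tau_0)$. Inserting \eqref{eq:pos2} in \eqref{eq:pos1} gives
$$
h(\tau^\dag f\tau)\ge[2]^{-1}h(\tilde\tau^\dag\rho\,\tilde\tau)+[2]^{-2}\big(t_{11}(\rho)+t_{00}(\rho)\big)\;.
$$
Both terms are non-negative, and we are done unless $t_{11}(\rho)=t_{00}(\rho)=0$. In that case $t_{10}(\rho)=t_{01}(\rho)=0$ by the Cauchy--Schwarz inequality. Then \eqref{eq:pos1} reduces to $[2]^{-2}[3]\,h(\tau^\dag\rho^0\tau)$, which is positive because $\rho^0$ is positive definite.
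\end{proof}

\end{document}
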